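\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\newcommand{\bd}{\partial}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title{Realization of real homology by embedded ergodic solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mu\~noz and P\'erez-Marco represented every real homology class of a closed
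manifold by an immersed, minimal, uniquely ergodic solenoid, which is embedded
below the middle dimension. We prove that in every codimension at least two
the solenoid can be taken embedded as soon as the class has zero
self-intersection. In odd codimension this covers all classes. We also prove
that the classes of embedded solenoids with Lipschitz tangent planes and
non-atomic transversal measure are exactly those of zero self-intersection.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented smooth manifold of dimension $n$. By
Thom \cite{Th}, each class in $H_k(M,\ZZ)$ has a multiple which is the class
of a submanifold. An irrational class in $H_k(M,\RR)$ calls for a more general
kind of representative. Schwartzman \cite{Sc} found one for $k=1$ in the
asymptotic cycles of flows. For arbitrary $k$, Ruelle and Sullivan \cite{RS}
attached a closed current to each oriented lamination embedded in $M$ and
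carrying a transversal measure. This raises the question of which real classes
their currents represent.

\medskip

Mu\~noz and P\'erez-Marco enlarged the supply of representatives by allowing
abstract laminations, or \emph{solenoids}, to be immersed in $M$. Their
Realization Theorem \cite[Theorem 1.1]{MPM2} says that every class
$a\in H_k(M,\RR)$ comes from an immersed, oriented, minimal, uniquely ergodic
solenoid. In \cite{MPM3} they showed that the currents so obtained are dense
among the closed currents representing $a$. Their immersion is an embedding
when $n\geq 2k+1$.

\medskip

For $n\leq 2k$ there is an obstruction to embedding. Write
$a^*\in H^{n-k}(M,\RR)$ for the Poincar\'e dual of $a$. If $a$ comes from a
transversally smooth embedded solenoid whose measure has no atoms, then
$a^*\cup a^*=0$ \cite{MPM1}. For foliations this goes back to Hurder and
Mitsumatsu \cite{HM}, and Kaufmann \cite{Ka} proved it for transversally
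Lipschitz holomorphic laminations in compact K\"ahler manifolds. Our main
result produces an embedding whenever this obstruction vanishes.

\begin{theorem}\textbf{\em (Embedded Realization Theorem)}\label{thm:main}
Let $1\leq k\leq n-2$, and let $a\in H_k(M,\RR)$ be a non-zero class with
$a^*\cup a^*=0$. Then $a$ is the Ruelle-Sullivan class of an oriented,
minimal, uniquely ergodic solenoid embedded in $M$, of class $C^{\infty,0}$
and with Cantor transversals. In particular, if $n-k$ is odd, this holds for
every non-zero class.
\end{theorem}

Call an embedded solenoid \emph{Lipschitz} if its field of tangent planes is
Lipschitz. For these solenoids we determine the representable classes
completely.

\begin{theorem}\label{thm:lip}
Let $1\leq k\leq n-2$. A non-zero class $a\in H_k(M,\RR)$ is the
Ruelle-Sullivan class of an oriented Lipschitz solenoid embedded in $M$, with
a transversal measure without atoms, if and only if $a^*\cup a^*=0$.
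\end{theorem}

The new case is that of irrational classes with $n\leq 2k$. A rational class
of square zero has a multiple represented by a submanifold with trivial normal
bundle (see \cite{Th} and the appendix of \cite{MPM2}), and one can take a
Cantor set of parallel copies. For $a=\sum\lambda_iC_i$ with $C_i$ integral,
the solenoid of \cite{MPM2} follows representatives of the $C_i$, and it
crosses itself wherever they meet. These crossings cannot be avoided by a
better choice of the $C_i$, as one sees for a class of irrational slope in
$H_3(S^3\x S^3,\RR)$. On this manifold Verjovsky \cite{Ve} has recently
constructed Ruelle-Sullivan currents, carried by a singular four-dimensional
subset, for the eigenvectors of hyperbolic integer matrices. We know of no
earlier general existence result for irrational classes with $k+2\leq n\leq 2k$.

\medskip

There is a price in transversal regularity. The immersed solenoids of
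\cite{MPM2} are of class $C^{\infty,2-\epsilon}$ and have a trapping region,
and we claim neither property. We do not know whether the solenoid of theorem
\ref{thm:main} can be taken Lipschitz, nor whether the condition
$a^*\cup a^*=0$ remains necessary in class $C^{\infty,0}$.

\medskip

The proof uses a classifying space $\cB$ for measured solenoids of codimension
$q=n-k$, in the spirit of Haefliger \cite{Ha}. Its transversals are so small
that any map $M\to\cB$ can be made transverse to all leaves at once (section
\ref{sec:class}). A self-similar Cantor set gives a map $S^q\to\cB$, which
accounts for the rational classes of square zero. To reach the real classes we
extend this map, after rationalizing $\cB$, to the $q$-sphere with real
coefficients (section \ref{sec:lip}). The obstructions vanish because
infinitely many laminations can be accumulated on one leaf, provided that
their measures are halved at each step (section \ref{sec:sum}). In section
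\ref{sec:ergodic} we make the result uniquely ergodic.

The infinite repetition is a variant of an argument of Mather \cite{Ma}, which
Fathi \cite{Fa} adapted to measure preserving homeomorphisms. Its formulation
as the invertibility of one minus a shift is modelled on the definition of
solid abelian groups by Clausen and Scholze \cite{CS}. The last step combines
a theorem of Akin \cite{Ak} with tubes like those of \cite{MPM2}.

\section{Embedded solenoids and generalized currents}\label{sec:def}

From now on $k\geq1$ and $q=n-k\geq 2$. We use the definitions of
\cite[section 2]{MPM2}. A \emph{$k$-solenoid of class $C^{\infty,0}$} is a
compact Hausdorff space $S$ covered by flow-boxes $D^k\x K$, $K\subset\RR^l$,
with changes of charts $(x,y)\mapsto(X(x,y),Y(y))$ such that all
$x$-derivatives of $X$ are jointly continuous. We call the discs $D^k\x\{y\}$
\emph{plaques}. An \emph{embedding} is an injective map $S\to M$ of the same
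regularity which is an immersion on each leaf. We then identify $S$ with its
image. We say that $S$ is \emph{Lipschitz} if $x\mapsto T_xS$ is a Lipschitz
map from $S\subset M$ to the Grassmann bundle of $M$.

A \emph{transversal measure} $\mu$ is a holonomy invariant family of locally
finite measures on the transversals. If $S$ is oriented, integration along
plaques followed by integration against $\mu$ defines a closed current
$S_\mu$. Its class $[S_\mu]\in H_k(M,\RR)$ is the \emph{Ruelle-Sullivan
class}. The solenoid is \emph{minimal} if all leaves are dense. It is
\emph{uniquely ergodic} if it has exactly one transversal measure up to
scalars, and this measure has full support.

\begin{definition}\textbf{\em (Thin sets)}
A compact metric space is thin if it is a countable union of sets of upper box
dimension at most $1/3$.
\end{definition}

Thinness is inherited by closed subsets, by Lipschitz images, and by products
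with compact sets of box dimension zero. If $K$ is thin, it is totally
disconnected, and
\begin{equation}\label{eqn:dim}
\dim_H(K\x\RR^d)\leq d+\tfrac13,\qquad \dim_H(K\x K\x\RR^d)\leq d+\tfrac23 .
\end{equation}
It follows that almost every linear form is injective on a thin set
$K\subset\RR^q$. Indeed, the other forms lie in
$\bigcup_{y\neq y'}(y-y')^\perp$, a countable union of Lipschitz images of
subsets of $K\x K\x\RR^{q-1}$.

\medskip

We begin with the necessity part of theorem \ref{thm:lip}, which adapts the
results of \cite{HM,MPM1,Ka} to our regularity.

\begin{proposition}\label{prop:nec}
Let $S\subset M$ be an oriented Lipschitz solenoid and $\mu$ a transversal
measure without atoms. Then $[S_\mu]^*\cup[S_\mu]^*=0$.
\end{proposition}

\begin{proof}
Take vector fields $V_1,\ldots,V_m$ spanning $TM$. For $v\in\RR^m$ let
$\Phi_v$ be the time one map of $\sum v_jV_j$. Let $\rho_\epsilon$ be a
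standard mollifier on $\RR^m$, and put
$$
\theta_\epsilon=\int(\Phi_v)_*S_\mu\ \rho_\epsilon(v)\,dv .
$$
The maps $v\mapsto\Phi_v(x')$ are submersions near $0$. So for small
$\epsilon$ the current $\theta_\epsilon$ is a smooth closed $q$-form, and it
represents $[S_\mu]^*$.

Fix $x\in S$. The value $\theta_\epsilon(x)$ is an integral over the pairs
$(x',v)$ with $x'\in S$, $|v|\leq\epsilon$ and $\Phi_v(x')=x$. The integrand
is a product of $q$ bounded covectors vanishing on $d\Phi_v(T_{x'}S)$. This
plane is at distance $O(\epsilon)$ from $T_xS$, so the restriction of the
integrand to $T_xS$ is $O(\epsilon^q)$. For fixed $x'$, the total weight of
the parameters $v$ is $O(\epsilon^{-n})$. The point $x'$ ranges over a ball of
radius $O(\epsilon)$. The plaques meeting this ball have transversal measure
$o(1)$, uniformly in $x$, because $\mu$ has no atoms. Hence the ball has mass
$o(\epsilon^k)$. As $q-n+k=0$, the restriction of $\theta_\epsilon$ to $TS$
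tends uniformly to zero.

Thus $\langle S_\mu,\theta_\epsilon\wedge\beta\rangle\to0$ for each closed
$(k-q)$-form $\beta$. Up to sign this number is
$\langle[S_\mu]^*\cup[S_\mu]^*\cup[\beta],[M]\rangle$, and Poincar\'e duality
finishes the proof.
\end{proof}

\section{A classifying space for measured solenoids}\label{sec:class}

Let $\Delta^d$ be the standard simplex, $Q=(-1,1)^q$ and
$\NN=\{0,1,2,\ldots\}$. The letters $I,J$ denote non-empty, at most countable
sets.

\begin{definition}\textbf{\em (Packets)}\label{def:packet}
A packet over $\Delta^d$ is a triple $(K,Z,\mu)$. Here $K$ is a compact,
possibly empty, subset of $C^\infty(\Delta^d,\RR^q)$, whose elements are
called sheets, $Z\subset K$ is closed, and $\mu$ is a finite measure on $K$
without atoms. We require:
\begin{enumerate}
\item There are constants $C_r$, $r\geq0$, such that $\mu(K)\leq C_0$ and
$$
|D^rg(t)|\leq C_r,\qquad |D^r(g-g')(t)|\leq C_r\,|g(t)-g'(t)|
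$$
for all $g,g'\in K$ and $t\in\Delta^d$.
\item $K$ is thin for the uniform distance.
\item $\mu(Z)=0$, and the map $g\mapsto g_q\in C^\infty(\Delta^d)$ given by
the last coordinate is locally constant on $K-Z$.
\end{enumerate}
A family of packets indexed by $I$ is uniform if the $C_r$ can be chosen
independent of the index.
\end{definition}

By (1) and Gronwall's inequality, distinct sheets have disjoint graphs, and
the distance $|g(t)-g'(t)|$ at any one point $t$ is equivalent to each $C^r$
distance on $K$. So packets can be pulled back by the affine maps between
simplices.

Let $\cP(I)$ be the simplicial set whose $d$-simplices are the uniform
$I$-families of packets over $\Delta^d$ with all sheets taking values in one
compact subset of $Q$. Its base point is the empty family. It is contravariant
in $I$, and $\cP(I\sqcup J)=\cP(I)\x\cP(J)$. It has a natural endomorphism
$$
h(K,Z,\mu)=(K,Z,\mu/2).
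$$
Let $\lambda_\pm(y)=((y_1\pm1)/2,y_2,\ldots,y_q)$. The operation
$x\oplus z=\lambda_-x\cup\lambda_+z$, performed index by index, makes $\cP(I)$
a homotopy associative H-space. It is homotopy commutative since $q\geq2$.
Here and below, a smooth deformation of packets which keeps the uniform bounds
and commutes with pull-backs is regarded as a simplicial homotopy, by
restricting it to the simplices of $\Delta^d\x\Delta^1$.

\medskip

We deloop $\cP(I)$ by Segal's method. For $p=(p_1,\ldots,p_q)\in\NN^q$, define
a simplicial set $X_p(I)$ as follows. A $d$-simplex consists of a \emph{grid},
that is, of smooth functions $b^l_0\leq\cdots\leq b^l_{p_l}$ on $\Delta^d$ for
$1\leq l\leq q$, and of a uniform $I$-family of packets whose sheets satisfy
$$
b^l_0<g_l<b^l_{p_l},\qquad |g_l-b^l_j|\geq1\qquad\text{for all }l,j .
$$
The simplices in which all packets are empty are identified to a base point.
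Let the simplicial operators in the variable $p_l$ repeat or omit the
functions $b^l_j$, discarding the sheets left outside the new grid. This makes
$X_\bullet(I)$ a $q$-fold simplicial space. Let $\cB(I)$ be its diagonal,
whose $d$-simplices are those of $X_{(d,\ldots,d)}(I)$. It is contravariant in
$I$ and carries the natural endomorphism $h$. When $I$ is a point we write
simply $\cB$.

We use the following form of the group completion theorem
(\cite{Se,McS}, see \cite[section 2]{BFSV}). Let $X_\bullet$ be a $q$-fold
simplicial space, $q\geq2$, which is a point when some $p_l=0$, and whose
Segal maps $X_p\to X_{(1,\ldots,1)}^{p_1\cdots p_q}$ are weak equivalences.
Then $|X_\bullet|$ is $(q-1)$-connected, and the natural map
$X_{(1,\ldots,1)}\to\Omega^q|X_\bullet|$ is a \emph{group completion}. This
means that it induces the Grothendieck group on $\pi_0$, and the localization
at $\pi_0$ on the homology ring.

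\begin{lemma}\label{lem:deloop}
The space $\cB(I)$ is $(q-1)$-connected, and $\Omega^q\cB(I)$ is a group
completion of $\cP(I)$, naturally with respect to $I$ and $h$. The map
$\cB(I\sqcup J)\to\cB(I)\x\cB(J)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Rescaling each cell of the grid affinely onto $Q$ defines a map
$X_p(I)\to\cP(I)^{p_1\cdots p_q}$. The bounds stay uniform, because a cell
containing a sheet has sides of length at least $2$. The simplices above a
given simplex, other than the base point, correspond to the grids satisfying a
set of linear inequalities. Over a finite simplicial subset of the target, a
constant grid of large mesh gives a section, and linear interpolation of grids
deforms the preimage onto this section. Passing to the union, the map is a
weak equivalence. This gives the Segal condition, with $\oplus$ as the
multiplication. It also shows that $X_p(I\sqcup J)\to X_p(I)\x X_p(J)$ is a
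weak equivalence for each $p$, whence the last assertion.
\end{proof}

To a $d$-simplex of $\cB$ other than the base point we attach its
\emph{centre} $c:\Delta^d\to\RR^q$, given in barycentric coordinates by
$c_l(t)=\sum_jt_jb^l_j(t)$. Centres are compatible with the simplicial
operators. Moreover,
\begin{equation}\label{eqn:discard}
\text{if a sheet $g$ is discarded on a face, then $g-c$ avoids $Q$ on that
face.}
\end{equation}
Indeed, on that face $c$ lies within the remaining grid, while $g$ lies
outside it by at least $1$ in some coordinate. Fix a $q$-form $\vartheta$ of
integral one with compact support in $\frac12Q$. By (\ref{eqn:discard}), the
closed forms
$$
\omega=\int_K(g-c)^*\vartheta\ d\mu(g)
$$
on the simplices of $\cB$ are compatible. Integrating them defines a class
$u\in H^q(\cB,\RR)$.

\begin{lemma}\label{lem:u}
\begin{enumerate}
\item There is $\iota\in\pi_q\cB$ with $\iota=2h_*\iota$ and $u(\iota)=\pm1$.
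\item Let $x\in\pi_q\cB(I)\ox\QQ$, and let $x_i\in\pi_q\cB\ox\QQ$ be its
restriction to $i\in I$. Then $i\mapsto u(x_i)$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the symmetric self-similar Cantor set with two pieces of ratio
$1/8$ spanning the segment $[-\frac12,\frac12]$ of the first axis. With its
self-similar probability measure of equal weights and with $Z=\emptyset$, it
is a packet over a point. Enlarging and translating its two halves joins it to
$hC\oplus hC$. So its class $\iota\in\pi_0\Omega^q\cB$ satisfies
$\iota=2h_*\iota$. This class is represented by a map $(\Delta^1)^q\to\cB$ on
which the sheets are constant and $c$ parametrizes affinely a grid with one
cell. Each $g-c$ covers $Q$ exactly once, so $u(\iota)=\pm1$.

For (2), represent the Hurewicz image of $x$ by a finite chain. On each of its
simplices, $\mu(K)$ and $D(g-c)$ are bounded independently of $i$.
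\end{proof}

The next result is where thinness is needed.

\begin{proposition}\textbf{\em (Transversality)}\label{prop:slice}
Let $F:M\to|\cB|$ be continuous, with $F^*u\neq0$. Then there is an oriented
Lipschitz $k$-solenoid $S\subset M$, with a transversal measure $\mu$ of full
support and without atoms, such that $[S_\mu]^*=F^*u$. In addition:
\begin{enumerate}
\item $S$ is covered by Lipschitz flow-boxes $D^k\x K\to M$ with $K$ thin.
\item There are a closed union of leaves $Z\subset S$ of measure zero and a
smooth vector field $e$ on $M$ such that, near each point of $S-Z$, the set
$S$ lies in the zero set of a smooth function $\phi$ with $d\phi(e)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By simplicial approximation we may assume that $F$ is simplicial on an
iterated barycentric subdivision of a smooth triangulation of $M$. Take a
smooth partition of unity $(\rho_v)$ subordinate to the open stars of the
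vertices, and let $\kappa(x)=\sum\rho_v(x)v$. This map preserves each simplex
and is linearly homotopic to the identity. Each point has a neighbourhood $O$
which $\kappa$ maps smoothly into one closed simplex. Pulling back the maps
$g-c$ of that simplex gives a measured family $K_O$ of maps $O\to\RR^q$, with
a marked subset $Z_O$, which has the properties of definition
\ref{def:packet}. We denote its elements again by $g$, and we replace $K_O$ by
the support of its measure. By (\ref{eqn:discard}), the families $K_O$ and
$K_{O'}$ agree on $O\cap O'$, together with their measures and marked subsets,
except for sheets which avoid $Q$ there. Fix a finite cover by small sets $O$
of this kind.

Let $V$ be a finite dimensional space of smooth maps $M\to\RR^q$ which
realizes every $1$-jet at every point. Call $s\in V$ bad if $g-s$ has a zero
of rank less than $q$ for some $O$ and some $g\in K_O$. The $q\x n$ matrices
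of rank less than $q$ form a finite union of manifolds of dimension at most
$(q-1)(n+1)$. A bad $s$ is determined by $g$, the zero $x$, the matrix
$D(g-s)(x)$, and $\dim V-q-nq$ further linear parameters. It depends on these
data in a locally Lipschitz way. Since
$$
n+(q-1)(n+1)+(\dim V-q-nq)=\dim V-1,
$$
the bad set has measure zero by (\ref{eqn:dim}). Choose $s$ which is not bad
and takes values in $\frac12Q$, and define $S$ by
$$
S\cap O=\bigcup_{g\in K_O}\{x\in O\ ;\ g(x)=s(x)\}.
$$

This is a well defined compact set, and the union is disjoint. Suppose that
$g_0(x_0)=s(x_0)$. Only the sheets in a small clopen neighbourhood $K$ of
$g_0$ contribute near $x_0$. By the implicit function theorem their zero sets
are graphs over a common disc $D^k$, which depend on $g$ in a Lipschitz way in
each $C^r$ norm. This gives the flow-boxes in (1). The plaques are cooriented
by $g-s$, hence oriented, and the measures on the $K_O$ define $\mu$.

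If $g(x)=s(x)$ and $g'(x')=s(x')$, then
$|g(x)-g'(x)|=|s(x)-g'(x)|\leq C|x-x'|$. Condition (1) of definition
\ref{def:packet} now gives
$$
|D(g-s)(x)-D(g'-s)(x')|\leq C'|x-x'| .
$$
These linear maps are uniformly surjective by compactness, and their kernels
are the tangent planes. So $S$ is Lipschitz.

Let $Z$ be the union of the zero sets of the marked sheets. A partition of
unity gives a smooth vector field $e$ with $d(g_q-s_q)(e)>0$ wherever $g=s$.
Then (2) holds with $\phi=g_q-s_q$, by condition (3) of definition
\ref{def:packet}.

Finally, $F^*u$ is the class of the smooth form $\int g^*\vartheta\,d\mu$.
Replacing $g$ by $g-ts$, $0\leq t\leq1$, defines a closed form on $M\x[0,1]$,
so $\int(g-s)^*\vartheta\,d\mu$ has the same class. The class does not change
when we concentrate $\vartheta$ at the origin, and these forms then converge
to $\pm S_\mu$. In particular $S$ is not empty, and we fix the sign by the
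choice of its orientation.
\end{proof}

\section{Infinite sums of packets}\label{sec:sum}

Let $\sigma$ denote pull-back by the map $(i,m)\mapsto(i,m+1)$ of $I\x\NN$,
and let $\tau=h\sigma$. Thus $(\tau x)_{i,m}=hx_{i,m+1}$.

\begin{lemma}\label{lem:sum}
There is a self-map $\Sigma$ of $\cP(I\x\NN)$ such that
\begin{equation}\label{eqn:sum}
\Sigma(x\oplus z)\simeq x\oplus\Sigma(\tau x\oplus z)
\end{equation}
as maps of the pair $(x,z)$.
\end{lemma}

\begin{proof}
Let $e_2$ be the second basis vector of $\RR^q$, and
$\phi_j(y)=2^{-j}(e_2/4+y/20)$. Define
$$
(\Sigma x)_{i,m}=\{0\}\cup\bigcup_{j\geq0}\phi_j\,h^jx_{i,m+j}\,.
$$
The constant sheet $0$ has measure zero and is added to the marked subset. On
$\phi_j(Q)$ we have $0.2<2^jy_2<0.3$. So the $j$-th block is at distance at
least $2^{-j}/20$ from the later blocks and from $0$. The derivatives of order
$r\geq1$ of all these sheets are at most $2^{-j}C_r/20$, and the total mass is
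at most $2C_0$. Hence the union is compact in $C^\infty$ and satisfies
condition (1) of definition \ref{def:packet} uniformly. Conditions (2) and (3)
are inherited from the blocks.

In $\Sigma(x\oplus z)$ the sheets coming from $x$ lie in $\{y_1<0\}$, and
those coming from $z$ lie in $\{y_1>0\}$. Multiply the former by a scalar
growing from $1$ to $2$. The bounds remain uniform. Indeed, the sheets of $x$
and $z$ stay in a compact subset of $Q$, so there is $\delta>0$ with
$|y_1|\geq\delta2^{-j}$ on the $j$-th block. Sheets on opposite sides, in
blocks $j$ and $j'$, are thus at distance at least $\delta(2^{-j}+2^{-j'})$,
which controls their derivatives.

Since $2\phi_j=\phi_{j-1}$, the deformation ends at
$$
\phi_{-1}\lambda_-x\ \cup\ \Sigma(\tau x\oplus z).
$$
The first part lies in $\{y_2>0.4\}$ and the second in $\frac13Q$. Contract
the second part by a factor decreasing from $1$ to $1/3$. The families $x$ and
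$\Sigma(\tau x\oplus z)$ are now placed in $Q$ by the two disjoint little
cubes $\phi_{-1}\lambda_-$ and $y\mapsto y/3$. As $q\geq2$, this pair of
little cubes can be moved to $(\lambda_-,\lambda_+)$.
\end{proof}

\begin{proposition}\label{prop:complete}
For all $I$ and $j$, the endomorphism $1-\tau$ of $\pi_j\cB(I\x\NN)\ox\QQ$ is
bijective.
\end{proposition}

\begin{proof}
The groups vanish for $j<q$. Fix $d\geq1$. For a space $X$, let $N(X)$ be the
set of pairs formed by a component of $X$ and a primitive element of degree
$d$ in the rational homology of that component. The functor $N$ is homotopy
invariant and preserves finite products. So $N=N(\cP(I\x\NN))$ is a
commutative monoid, $\tau$ is an endomorphism of it, and $\Sigma$ induces a
self-map, not necessarily additive, with
\begin{equation}\label{eqn:monoid}
\Sigma(x+z)=x+\Sigma(\tau x+z).
\end{equation}

We claim that $1-\tau$ is bijective on the Grothendieck group of $N$. By
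construction $\Sigma\tau=\tau\Sigma$. Taking $z=0$ in (\ref{eqn:monoid}) gives
$(1-\tau)[\Sigma x]=[x]$, which proves surjectivity. If $\tau$ fixes
$[x]-[y]$, then $x+\tau y+z=y+\tau x+z$ for some $z\in N$. Applying $\Sigma$
and (\ref{eqn:monoid}), we get
$$
x+\Sigma(\tau x+\tau y+z)=y+\Sigma(\tau x+\tau y+z),
$$
so $[x]=[y]$. This proves the claim.

By lemma \ref{lem:deloop}, the homology coalgebra of the identity component of
$\Omega^q\cB(I\x\NN)$ is the filtered colimit, under translations, of the
homologies of the components of $\cP(I\x\NN)$. Taking primitive elements
commutes with filtered colimits. For a connected loop space, the Hurewicz map
identifies rational homotopy with the primitive part of rational homology
\cite[Appendix]{MM}. Therefore the Grothendieck group of $N$ is
$$
\pi_q\cB(I\x\NN)\ \x\ \big(\pi_{q+d}\cB(I\x\NN)\ox\QQ\big),
$$
with $\tau$ acting on each factor. The proposition follows.
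\end{proof}

\section{Realization by Lipschitz solenoids}\label{sec:lip}

By a \emph{diagram} we mean a contravariant functor of $I$ together with a
natural endomorphism $h$. Equivalently, it is a functor on the product of the
opposite of the category of the sets $I$ with the free monoid on $h$. Let
$\cA$ be the abelian category of diagrams of $\QQ$-vector spaces. All tensor
products are over $\QQ$.

\begin{definition}
A diagram $A\in\cA$ is complete if the maps $A(I\sqcup J)\to A(I)\x A(J)$ and
$1-h\sigma:A(I\x\NN)\to A(I\x\NN)$ are always bijective. A diagram $F\in\cA$
is negligible if $\Ext^j_\cA(F,A)=0$ for all $j\geq0$ and all complete $A$.
\end{definition}

The diagrams $\pi_j\cB(I)\ox\QQ$ are complete by lemma \ref{lem:deloop} and
proposition \ref{prop:complete}. Extensions and direct summands of negligible
diagrams are negligible.

Let $R(I)$ be the $\QQ$-algebra of bounded real functions on $I$. It contains
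the constant functor $\QQ$. If $G$ is a contravariant functor from the sets
$I$ to $\QQ$-vector spaces and $w\in\NN$, let $G\{w\}$ be the diagram in which
$h$ acts as $2^{-w}$.

\begin{lemma}\label{lem:negl}
For all $G$ and $w$, the diagram $((R/\QQ)\ox G)\{w\}$ is negligible.
\end{lemma}

\begin{proof}
Let $R_0\subset R$ consist of the functions with finitely many values, all
rational. It is enough to prove the statement with $R_0/\QQ$ and with $R/R_0$
in place of $R/\QQ$. We use that an exact endofunctor of $\cA$ acts on the
groups $\Ext^j$, compatibly with natural transformations. Let $A$ be complete.

First let $F=((R_0/\QQ)\ox G)\{w\}$. For any $H\in\cA$, let $H^+(I)$ be the
colimit of $\prod_lH(I_l)$ over the finite partitions $I=\bigsqcup I_l$. The
functor $H\mapsto H^+$ is exact, and there is a natural map
$\eta_H:H\to H^+$. Completeness makes $\eta_A$ an isomorphism. Also $F^+=0$,
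since finitely many elements of $R_0(I)$ are constant on the pieces of a
common finite partition. Hence each $\zeta\in\Ext^j(F,A)$ satisfies
$\eta_A\circ\zeta=\zeta^+\circ\eta_F=0$, and so $\zeta=0$.

Now let $F=((R/R_0)\ox G)\{w\}$. The functor $\Pi H(I)=H(I\x\NN)$ is exact. It
has the natural endomorphism $\tau=h\sigma$, and restriction to $I\x\{0\}$
gives a natural map $\varepsilon:\Pi H\to H$. For $\lambda\in R(I)$, put
$$
\hat\lambda(i,m)=2^{wm}\lambda(i)-\lfloor2^{wm}\lambda(i)\rfloor .
$$
Bounded integer valued functions belong to $R_0$. Therefore, modulo $R_0$, the
map $\lambda\mapsto\hat\lambda$ is additive, and
$$
\varepsilon\hat\lambda\equiv\lambda,\qquad
\sigma\hat\lambda\equiv2^w\hat\lambda .
$$
If $\lambda\in R_0$, the values of $\hat\lambda$ have a common denominator, so
$\hat\lambda\in R_0$. We obtain a natural additive, hence $\QQ$-linear, map
$R/R_0\to\Pi(R/R_0)$. Tensor it with the map $G\to\Pi G$ induced by the
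projection $I\x\NN\to I$. The result is a morphism $s:F\to\Pi F$ with
$\varepsilon s=\id$ and $\tau s=s$.

Given $\zeta\in\Ext^j(F,A)$, let $\zeta'=\Pi\zeta\circ s\in\Ext^j(F,\Pi A)$.
Then $\tau\circ\zeta'=\Pi\zeta\circ\tau s=\zeta'$. As $1-\tau$ is an
automorphism of $\Pi A$, we get $\zeta'=0$. Finally
$\zeta=\zeta\circ\varepsilon s=\varepsilon\circ\zeta'=0$.
\end{proof}

Next we recall the sphere with coefficients in a commutative $\QQ$-algebra
$\Lambda$, following Sullivan \cite{Su}. Let $\Omega^*_d$ be the algebra of
rational polynomial forms on $\Delta^d$. For $q$ odd, let $Y_\Lambda$ be the
simplicial set of closed forms $\xi\in\Omega^q_d\ox\Lambda$. For $q$ even, let
it be the simplicial set of pairs
$$
\xi\in\Omega_d^q\ox\Lambda,\quad\eta\in\Omega_d^{2q-1}\ox\Lambda,\qquad
d\xi=0,\quad d\eta=\xi\wedge\xi .
$$
Let $h$ act by $\xi\mapsto\xi/2$, $\eta\mapsto\eta/4$.

We use Sullivan's theorem on the realization of a minimal algebra of finite
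type with generators in degrees at least $2$ \cite[section 17]{FHT}. It says
that the realization is simply connected, that its homotopy groups are dual to
the generators, and that integration maps the algebra quasi-isomorphically to
its rational cochains. The space $Y_\Lambda$ is a filtered union of such
realizations. They are obtained by restricting the coefficients of $\xi$ and
$\eta$ to finite dimensional subspaces $V,W\subset\Lambda$ with
$V\cdot V\subset W$. Dualizing and passing to the union gives the following
facts.
\begin{enumerate}
\item[(a)] $Y_\Lambda$ is $(q-1)$-connected, and integration of $\xi$
identifies $\pi_qY_\Lambda$ with $\Lambda$. The space $Y_\QQ$ is a
rationalization of $S^q$.
\item[(b)] There is a quasi-isomorphism $C_*(Y_\Lambda,\QQ)\to C(\Lambda)$,
natural in $\Lambda$ and compatible with $h$. For $q$ even, $C(\Lambda)$ is
the sum of the spaces $\Sym^i\Lambda\ox\bigwedge^j\Lambda$, in degree
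$iq+j(2q-1)$, with $h=2^{-i-2j}$. For $q$ odd, it is the sum of the
$\bigwedge^i\Lambda$, in degree $iq$, with $h=2^{-i}$.
\end{enumerate}

Let $\cB(I)\to\cB'(I)$ be a functorial rationalization \cite{BK}. We still
write $u$ for the corresponding class in $H^q(\cB',\RR)$.

\begin{theorem}\label{thm:real}
Let $E$ be a CW complex and $\alpha\in H^q(E,\RR)$ a class with
$\alpha\cup\alpha=0$. Then $\alpha$ is the pull-back of $u$ by a map
$E\to|\cB'|$.
\end{theorem}

\begin{proof}
We work in the homotopy category of pointed diagrams of simplicial sets, with
objectwise weak equivalences, and $\Map$ denotes the derived mapping space.
Write $\cB'(\cdot)$ for the diagram $I\mapsto\cB'(I)$, and $Y_R$ for
$I\mapsto Y_{R(I)}$. The latter contains $Y_\QQ$, which is constant in $I$.

The class $\iota$ of lemma \ref{lem:u} defines a map $Y_\QQ\to\cB'$. It
commutes with $h$ up to pointed homotopy, since $h_*\iota=\iota/2$. As the
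monoid generated by $h$ is free, a choice of homotopy makes it a morphism in
the homotopy category of spaces with an endomorphism. Composing with the maps
$\cB'\to\cB'(I)$ gives a morphism of diagrams $Y_\QQ\to\cB'(\cdot)$. We claim
that it extends to
$$
\Theta:Y_R\to\cB'(\cdot).
$$

The quotient $(R^{\ox m}/\QQ)\{w\}$ is filtered with successive quotients
$(R^{\ox j}\ox(R/\QQ))\{w\}$, $0\leq j<m$. So it is negligible by lemma
\ref{lem:negl}. Each term of the complex $C(R)/C(\QQ)$ is a finite sum of
direct summands of such quotients, and is therefore negligible too. This
complex is concentrated in non-negative homological degrees, so its hyper-Ext
groups with values in any complete $A$ vanish. Now
$$
\pi_l\Map(Y,K(A,m))=\Ext_\cA^{m-l}(\widetilde C_*(Y,\QQ),A)
$$
for every pointed diagram $Y$. By (b), the restriction
\begin{equation}\label{eqn:restr}
\Map(Y_R,X)\to\Map(Y_\QQ,X)
\end{equation}
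is thus a weak equivalence when $X=K(A,m)$ with $A$ complete.

The diagrams $X$ for which (\ref{eqn:restr}) is a weak equivalence are closed
under homotopy limits. A pointed diagram of simply connected spaces is the
homotopy limit of its Postnikov tower, and the $j$-th stage is the homotopy
fibre of a morphism of diagrams from the previous stage to $K(\pi_j,j+1)$ (see
\cite{DK}). The homotopy groups of $\cB'(\cdot)$ are complete. Hence
(\ref{eqn:restr}) is a weak equivalence for $X=\cB'(\cdot)$, which proves the
claim.

Evaluating at a point gives $\Theta:Y_\RR\to\cB'$. By (a), the class
$\Theta^*u$ is determined by the additive map $\beta:\RR\to\RR$,
$\beta(\lambda)=u(\Theta_*\lambda)$, and we know that $\beta(1)=\pm1$. A
bounded sequence $(\lambda_i)$ is an element of $\pi_qY_{R(\NN)}$. By
naturality of $\Theta$ and lemma \ref{lem:u}(2), the sequence
$\beta(\lambda_i)$ is bounded. So $\beta$ is bounded near $0$, and therefore
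$\beta=\pm\id$. That is, $\Theta^*u=\pm[\xi]$.

By the polynomial De Rham theorem over $\RR$ \cite[section 10]{FHT}, the class
$\pm\alpha$ is represented by a closed real polynomial form $\xi$ on the
singular complex of $E$. If $q$ is even, the hypothesis provides $\eta$ with
$d\eta=\xi\wedge\xi$. These forms are a simplicial map to $Y_\RR$, and its
composition with $\Theta$ is the required map.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:lip}]
Necessity is proposition \ref{prop:nec}. Suppose that $a^*\cup a^*=0$. By
theorem \ref{thm:real} and lemma \ref{lem:denom} in the appendix, there are
$F:M\to|\cB|$ and an integer $N\geq1$ with $F^*u=Na^*$. Apply proposition
\ref{prop:slice} and divide the measure by $N$.
\end{proof}

\section{Realization by uniquely ergodic solenoids}\label{sec:ergodic}

A finite measure $\mu$ on a Cantor set, of full support and without atoms, is
\emph{good} if for all clopen sets $A,B$ with $\mu(A)<\mu(B)$ there is a
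clopen set $B'\subset B$ with $\mu(B')=\mu(A)$. Akin \cite{Ak} proved that the
good probability measures are exactly the invariant measures of the minimal,
uniquely ergodic homeomorphisms of the Cantor set. We first make our
transversal measure good, and then add such a homeomorphism to the holonomy.

A \emph{box} for $S\subset M$ is a closed chart $D^k\x[-1,1]^q$ of $M$ which
meets $S$ in a union of plaques that are graphs of maps $g_y:D^k\to Q$. Its
transversal is the compact set of the points $g_y(0)$.

\begin{lemma}\label{lem:good}
Let $a\neq0$ satisfy $a^*\cup a^*=0$. Then $a$ is the class of an embedded
oriented measured solenoid having finitely many disjoint boxes, with thin
transversals $T_i$, such that $T=\bigsqcup T_i$ is a Cantor set meeting every
leaf and the measure on $T$ is good.
\end{lemma}

\begin{proof}
Take the solenoid $S$ and the measure $\mu$ constructed in the proof of
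theorem \ref{thm:lip}, with $Z$ and $e$ as in proposition \ref{prop:slice}.
Cover $S-Z$ by compact sets $L_j\subset O_j$, where the open sets $O_j$ are
relatively compact and locally finite in $M-Z$, and each carries a function
$\phi_j$ as in part (2) of that proposition. Choose a smooth $\chi\geq0$ with
zero set $Z$, so small on each $O_j$ that the flow $\Psi_t$ of $\chi e$ keeps
$L_j$ inside $O_j$ for $0\leq t\leq1$. The function $\phi_j$ increases
strictly along these orbits. Hence
\begin{equation}\label{eqn:push}
\Psi_t|_Z=\id,\qquad \Psi_t(S-Z)\cap S=\emptyset\quad\text{for }0<t\leq1 .
\end{equation}

Fix a finite cover of $S$ by Lipschitz flow-boxes $D^k\x K$ with $K$ thin. Let
$\FF\subset\RR$ be the countable field generated by the measures of the clopen
subsets of these $K$. Doubling each point of $\FF\cap(0,1)$ turns $[0,1]$,
with Lebesgue measure, into a measured Cantor set $(U,\nu)$. Its clopen sets
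have measure in $\FF$, and a clopen set of measure $m$ has clopen subsets of
every measure in $\FF\cap[0,m]$. Identify $U$ homeomorphically with a subset
of $[0,1]$ of box dimension zero, and put
$$
\widetilde S=\bigcup_{v\in U}\Psi_v(S).
$$
By (\ref{eqn:push}), the only identifications made by the map
$S\x U\to\widetilde S$ are the collapses of the sets $\{z\}\x U$, $z\in Z$. As
$Z$ is a union of leaves, $\widetilde S$ is an embedded oriented solenoid with
flow-boxes $D^k\x\widetilde K$, where $\widetilde K$ is the corresponding
quotient of $K\x U$. The measure $\tilde\mu=\mu\x\nu$ is a transversal measure
of full support and without atoms. Its current is
$\int(\Psi_v)_*S_\mu\,d\nu(v)$, whose class is $a$.

The intersection of $\widetilde S$ with a small transverse disc is a Lipschitz
image of a subset of $K\x U$, so it is thin. Its coordinate projections have
empty interior, so we can choose small cubes whose boundaries miss it. In this
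way we cover $\widetilde S$ by finitely many boxes. Their transversals become
pairwise disjoint after a generic choice of the centres of the discs $D^k$,
because the projection of a thin set to $D^k$ has empty interior. Cutting the
transversals into small clopen pieces and shrinking the discs gives disjoint
boxes. Their total transversal $T$ meets every leaf. It is a finite disjoint
union of clopen subsets of the spaces $\widetilde K$. It is totally
disconnected, and it has no isolated point since $\tilde\mu$ has full support
and no atoms.

Let $A,B\subset T$ be clopen, with $\tilde\mu(A)<\tilde\mu(B)$. The preimage
of $A$ in the spaces $K\x U$ is a finite union of clopen rectangles, so
$\tilde\mu(A)\in\FF$. Since $Z$ is closed and has measure zero, $B$ contains
finitely many disjoint clopen rectangles $W_j\x U_j$, away from $Z$, of total
measure $m>\tilde\mu(A)$. Choose clopen sets $U_j'\subset U_j$ with
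$\nu(U_j')=\nu(U_j)\tilde\mu(A)/m$. Then $\bigcup W_j\x U_j'$ is a clopen
subset of $B$ of measure $\tilde\mu(A)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
The case $k=1$, where $n\geq3$, is \cite[Theorem 3.1]{MPM2}. Let $k\geq2$, and
write $S$, $\mu$, $T$ for the solenoid, measure and transversal of lemma
\ref{lem:good}. By Akin's theorem there is a minimal homeomorphism $\varphi$
of $T$ whose only invariant measures are the multiples of $\mu$. Choose an
embedding $f:T\to(-\frac14,\frac14)$ which sends the $T_i$ into the interiors
of disjoint closed intervals $J_i\subset(-\frac14,\frac14)$.

\medskip

\emph{Step 1: straightening the boxes.} In the $i$-th box, replace $g_y$ by
$g_y\circ r$, where $r:D^k\to D^k$ is smooth, is the identity near the
boundary, and vanishes on a smaller disc. Over that disc the plaques are now
constant, given by the inclusion of the thin set $T_i$ in $Q$.

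This inclusion is joined to $(f,0,\ldots,0)$ by a path of embeddings
$T_i\to Q$. First contract and rotate it so that it is small and its first
coordinate $\ell$ is injective, which is possible by section \ref{sec:def}.
Then move linearly to $(\ell,f,0,\ldots,0)$ and to $(0,f,0,\ldots,0)$, and
finish with a rotation. Parametrize the path so that it is smooth in time and
stationary near its ends, and insert it along the radius of the smaller disc.
This changes the embedding of $S$ by a homotopy, so the class is still $a$.
Over a central disc, which we call $D^k$ again, the solenoid has become
\begin{equation}\label{eqn:std}
D^k\x f(T_i)\x\{0\}\subset D^k\x\RR\x\RR^{q-1}.
\end{equation}

\emph{Step 2: an auxiliary solenoid.} Embed $S^1\x S^{k-1}\x Q$ in a ball of
$M$ disjoint from $S$ and from the boxes. As in step 1, there is a smooth path
of embeddings $T\to Q$ from $(f,0,\ldots,0)$ to $(f\circ\varphi,0,\ldots,0)$,
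stationary near its ends. Following it along $S^1$ embeds the product $S'$ of
the suspension of $\varphi$ with $S^{k-1}$. This solenoid is oriented, it has
the transversal measure $\mu$, and its class is zero because it lies in a
ball. Where the path is stationary, $S'$ has disjoint charts of the form
(\ref{eqn:std}), one for each $i$.

\medskip

\emph{Step 3: tubes.} For each $i$, we join the two charts (\ref{eqn:std}) of
$S$ and $S'$ by an embedded band $D^k\x J_i\x[-1,1]$. Its ends are the discs
$\frac12D^k\x J_i\x\{0\}$ of the two charts, attached by the identity of
$J_i$. We make the factor $D^k$ agree with the orientation of the plaques at
one end and disagree at the other. The bands are to be disjoint, and to meet
$S\cup S'$ only in their ends.

To construct a band, leave each end in the direction $\pm y_2$, taper, and
continue in a narrow neighbourhood of an arc. Disjoint arcs exist because
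$n\geq4$ and the compact set $S\cup S'$, of topological dimension $k\leq n-2$,
does not separate any connected open subset of $M$. Along the arc we must join
two prescribed $(k+1)$-frames in the normal bundle, which has rank $k+q-1$.
This is always possible for $q\geq3$. For $q=2$ it is an orientation
condition, which we meet by choosing the side $\pm y_2$ at one end.

For $y\in T_i$, remove the two discs $D^k\x\{f(y)\}\x\{\pm1\}$ and insert the
tube $\bd D^k\x\{f(y)\}\x[-1,1]$. Round the corners in the same way in each
level of $J_i$. We obtain an embedded oriented solenoid $S''$ with Cantor
transversals. The gluing preserves $\mu$, which is therefore a transversal
measure of $S''$. The currents $S''_\mu$ and $S_\mu+S'_\mu$ differ by the
boundary of
$$
\sum_i\int_{T_i}\big[D^k\x\{f(y)\}\x[-1,1]\big]\,d\mu(y),
$$
so $[S''_\mu]=a$.

Since $k\geq2$, removing the discs does not disconnect any plaque. Hence $T$,
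viewed as a transversal in the tubes, meets every leaf of $S''$, and $\varphi$
still belongs to its holonomy pseudo-group. As $\varphi$ is minimal, every
leaf is dense. A transversal measure of $S''$ is determined by its restriction
to $T$, which is $\varphi$-invariant and so is a multiple of $\mu$. Thus $S''$
is minimal and uniquely ergodic.
\end{proof}

\appendix

\section{Clearing denominators}

The following lemma lets us pass from the rationalization back to the original
space. The argument is of a standard type in the theory of spaces with
positive weights. We include it because $\cB$ is not of finite type.

\begin{lemma}\label{lem:denom}
Let $B\to B'$ be the rationalization of a simply connected space, and let
$u\in H^q(B',\RR)$, $q\geq2$. Suppose that on every CW complex each real class
of degree $q$ and square zero is a pull-back of $u$. If $\alpha\in H^q(M,\RR)$
has square zero, then there are $F:M\to B$ and an integer $N\geq1$ with
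$F^*u=N\alpha$.
\end{lemma}

\begin{proof}
Choose integral classes $\alpha_1,\ldots,\alpha_b$ forming a basis of
$H^q(M,\RR)$, and write $\alpha=\sum\lambda_i\alpha_i$. If $q$ is odd, let
$E=K(\ZZ^b,q)$. If $q$ is even, choose integral quadratic forms
$P_1,\ldots,P_c$ which span the rational quadratic relations among the
$\alpha_i$. After multiplying them by an integer, they vanish on the
$\alpha_i$ in integral cohomology. Let $E$ be the homotopy fibre of
$$
(P_1,\ldots,P_c):K(\ZZ^b,q)\to K(\ZZ^c,2q).
$$
In both cases there is a map $M\to E$ which pulls the tautological classes
$x_i$ back to the $\alpha_i$. The class $\tilde\alpha=\sum\lambda_ix_i$ has
square zero. For $q$ even, this is because the $P_j$ also span the real
quadratic relations. So $\tilde\alpha$ is the pull-back of $u$ by a map
$E\to B'$.

For each integer $m\geq1$ there is a self-map $\psi_m$ of $E$ acting as $m$ on
$\pi_q$, and as $m^2$ on $\pi_{2q-1}$ if $q$ is even. Its mapping telescope
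has uniquely $m$-divisible homotopy groups, hence uniquely $m$-divisible
reduced homology. Since $E$ is of finite type, $\psi_m$ acts nilpotently on
$H^j(E,\ZZ/p)$ for each $j>0$ and each prime $p$ dividing $m$. By the exact
sequences of coefficients, the same holds for coefficients in any abelian
group of order $m$. By finite type again, a class with coefficients in a
torsion group comes from a finite subgroup. So every such class of positive
degree is killed by an iterate of some $\psi_m$.

The homotopy fibre of $B\to B'$ is connected and has torsion abelian homotopy
groups. As $B$ and $B'$ are simply connected, the Moore-Postnikov tower of
this map consists of principal fibrations. At each stage, the obstruction to
lifting a map from $E$ is a class with torsion coefficients, and we kill it by
precomposing with an iterate of some $\psi_m$. This multiplies $\tilde\alpha$
by a positive integer. After finitely many steps we reach a stage to which $B$
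maps by an $(n+1)$-connected map. The composite map from $M$ to this stage
then lifts to $B$.
\end{proof}

\end{document}
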